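\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[left=2.5cm, right=2.5cm, bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Critical densities for uniqueness in Fourier symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the density needed for Fourier uniqueness depends on the decay of a function and its Fourier transform. For integrable functions no density is enough: the restrictions of $f$ and $\hat f$ to any two discrete subsets of $\R^d$ are independent, and every discrete set lies in the zero set of a nonzero integrable function with $\hat f=f$ and $f(x)=O(|x|^{-d})$. Under the weight $\log^\gamma(e+|x|)$, the critical growth exponent of a uniqueness pair is $d\max(2,1/\gamma)$. For $L^p$ spaces with power weights we find the sharp exponent in the gap condition for uniqueness; on the line, for $L^1$ with weight $(1+|x|)^s$ and $0<s\le 1/2$, it equals $s+1/(4s)$. These results describe the transition from the Kulikov--Nazarov--Sodin theorem to the Amrein--Berthier theorem, a problem raised by Bondarenko and Seip.
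\end{abstract}
\maketitle

\section{Introduction}
A Fourier symmetric space places the same condition on a function on $\R^d$ and on its Fourier transform $\hat f(\xi)=\F f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}dx$. The largest one that we consider is
$$\W=\{f:\ \|f\|_{\W}=\|f\|_1+\|\hat f\|_1<\infty\}.$$
This is the class in which Fourier inversion holds with absolutely convergent integrals, so that $f$ and $\hat f$ are continuous. Put $\br{x}=1+|x|$ and $w(x)=\log^\gamma(e+|x|)$. For $\gamma\geq0$, $s\geq0$ and $1\le p\le\infty$, let $\W_\gamma$ and $\HH^p_s$ be the subspaces of $\W$ defined by the norms
$$\|f\|_{\W_\gamma}=\|wf\|_1+\|w\hat f\|_1,\qquad
\|f\|_{\HH^p_s}=\|f\|_{\W}+\|\br{x}^sf\|_p+\|\br{\xi}^s\hat f\|_p .$$
By H\"older's inequality, the term $\|f\|_\W$ is redundant when $s>d(1-1/p)$. On the line, $\HH^2_1$ is the Fourier symmetric Sobolev space $\HH$ of \cite{KNS,Z}.

Let $B_R$ be the open ball of radius $R$ about the origin. We call $\Lambda\subset\R^d$ \emph{discrete} if $n_\Lambda(R)=\#(\Lambda\cap B_R)$ is finite for every $R$. A discrete set is \emph{$\kappa$-dense}, where $\kappa>0$, if
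$$\dist(x,\Lambda)=O(\br{x}^{-\kappa}).$$
For example, $\{\pm n^{1/(1+\kappa)}\}$ is $\kappa$-dense in $\R$. Two discrete sets $\Lambda,M$ form a \emph{uniqueness pair} for a space $X$ if the only $f\in X$ with $f|_\Lambda=0$ and $\hat f|_M=0$ is $f=0$.

Radchenko and Viazovska \cite{RV} proved that an even Schwartz function on $\R$ is determined by the values of $f$ and $\hat f$ at the points $\sqrt n$. After work of Ramos and Sousa \cite{RS}, Kulikov, Nazarov and Sodin \cite{KNS} showed that this density is critical. Two increasing sequences running from $-\infty$ to $\infty$ form a uniqueness pair for $\HH$ if both satisfy $\limsup|\lambda_j|(\lambda_{j+1}-\lambda_j)<1/2$. They fail to do so, even for the Schwartz space, if both lower limits exceed $1/2$. Adve \cite{A} found the same critical exponent $\kappa=1$ for the Schwartz space on $\R^d$. It corresponds to about $R^{2d}$ points in $B_R$, the order of the volume of $B_R\times B_R$ in phase space. Phase space volume also appears in Kulikov's necessary condition for interpolation formulas \cite{Ku}, and in the work of Zelent \cite{Z}. The latter computed the reproducing kernel of $\HH$ and showed that the concentration operator of $[-R,R]\times[-T,T]$ in $\HH$ has at least $4RT-O(\log R)-O(T)$ eigenvalues near $1$.

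At the other extreme, Amrein and Berthier \cite{AB} showed that a nonzero $f\in L^2$ and its Fourier transform can vanish almost everywhere on any two sets of finite measure. Bondarenko and Seip \cite{BS} recently entered the range in between. Using kernels obtained, like Zelent's, from Mehler's formula, they constructed for $0\le\beta\le1/2$ a nonzero $f=\hat f\in\W$ vanishing at all the points $\sqrt n/\log^\beta(e+n)$. This answered a question from \cite{RV}. They left open whether such a function exists for any $\beta>1/2$, and they proposed to study the transition between the theorems of \cite{KNS} and \cite{AB}.

Our first theorem shows that in $\W$ there is no restriction on the zeros at all.

\begin{theorem}\label{thmW}
Let $\Lambda,M\subset\R^d$ be arbitrary discrete sets.
\begin{itemize}
\item For all $g,h\in\W$ there is $f\in\W$ with $f=g$ on $\Lambda$, $\hat f=h$ on $M$, and $\|f\|_\W\le C(\|g\|_\W+\|h\|_\W)$, where $C$ depends only on $d$.
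\item There is a nonzero, real and even $f\in\W$ such that $\hat f=f$, $f(x)=O(\br{x}^{-d})$, and $f=0$ on $\Lambda\cup M$.
\end{itemize}
In particular, there are no discrete uniqueness pairs for $\W$, or for $\HH^p_s$ when $s\le d(1-1/p)$.
\end{theorem}

Thus every $\beta$ is admissible in the problem of Bondarenko and Seip, and so are nodes as dense as $\log\log n$. The case $\Lambda=M=\Z$ contains Katznelson's theorem \cite{Ka} that the Poisson summation formula fails in $\W$.

Uniqueness pairs reappear under any weight that tends to infinity; see the remark in Section~\ref{secarb}. The passage from arbitrarily fast polynomial growth down to the phase space count $R^{2d}$ takes place on the logarithmic scale.

\begin{theorem}\label{thmlog}
Let $\gamma>0$ and $\nu_c=d\max(2,1/\gamma)$.
\begin{itemize}
\item If $n_\Lambda(R)+n_M(R)=O(R^\nu)$ for some $\nu<\nu_c$, then there is a nonzero $f=\hat f\in\W_\gamma$ vanishing on $\Lambda\cup M$.
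\item For every $\nu>\nu_c$ there is a set $\Lambda$ with $n_\Lambda(R)=O(R^\nu)$ such that $(\Lambda,\Lambda)$ is a uniqueness pair for $\W_\gamma$.
\end{itemize}
\end{theorem}

The first part assumes no separation or regularity of the sets. The sets in the second part are random. If we want uniqueness for \emph{all} sets with small gaps, as in \cite{KNS}, then there is a second transition, which takes place on the scale of power weights.

\begin{theorem}\label{thmgap}
Let $1\le p\le\infty$, put $r=1-1/p$ and $\sigma=s/d$, and assume that $\sigma>r$. Define $\kappa_c=1$ if $\sigma\geq1/2$, and
$$\kappa_c=1+\left(\frac{1-2\sigma}{\sqrt{\sigma(1-2r)}+\sqrt{\sigma-r}}\right)^2\qquad\text{if }\sigma<1/2 .$$
\begin{itemize}
\item If $\kappa>\kappa_c$, then any two $\kappa$-dense sets form a uniqueness pair for $\HH^p_s$.
\item If $\sigma<1/2$ and $\kappa<\kappa_c$, then some nonzero $f=\hat f\in\HH^p_s$ vanishes on a $\kappa$-dense set.
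\end{itemize}
\end{theorem}

The value $\kappa_c=1$ for $\sigma\geq1/2$ cannot be lowered either, since for each $\kappa<1$ there are $\kappa$-dense sets that do not form a uniqueness pair for the Schwartz space \cite[Example~1.2 and Theorem~1.3]{A}. Hence Theorems \ref{thmW} and \ref{thmgap} give the critical gap exponent for all $p$, $s$ and $d$. For $d=p=1$ and $0<s\le1/2$ it is
$$\kappa_c=s+\frac1{4s},$$
which is the spacing of the sequence $n^{4s/(1+2s)^2}$. We do not decide the endpoint cases $\nu=\nu_c$ and $\kappa=\kappa_c$.

For $r<\sigma<1/2$, density alone does not determine uniqueness. The counterexample in Theorem~\ref{thmgap} is made of nested lattices and has about $R^{d(1+\kappa)}$ evenly spread points in $B_R$, where we may take $\kappa>1$. Since $\HH^p_s\subset\W_{1/2}$, Theorem~\ref{thmlog} gives uniqueness pairs for the same space with only $O(R^{2d+\epsilon})$ points.

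Our counterexamples are obtained by correcting $f$ and $\hat f$ in turn. Iterations of this kind are used for sparse sets in \cite{KNS,A}. There the errors move towards the origin, whereas ours are sent to infinity. Successive corrections, and averaging over frequency scales at a critical exponent, also appear in \cite{BFLT} for a one-sided problem. The periodic blocks of Section~\ref{seclat} are in the spirit of the counterexamples to Poisson summation in \cite{Ka,KL}; see also \cite{ST}. For uniqueness we trade smoothness for decay, as in \cite{RS,KNS}, but we do so in all $L^q$ norms at once. The exponent $\kappa_c$ then comes from a concavity argument.

Section~\ref{secscheme} sets up the correction scheme. Section~\ref{secarb} applies it to arbitrary sets, which gives Theorem~\ref{thmW} and the first part of Theorem~\ref{thmlog}. Sections \ref{seclat} and \ref{secgap} prove the two halves of Theorem~\ref{thmgap}. Section~\ref{secrand} completes the proof of Theorem~\ref{thmlog}.

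\section{The correction scheme}\label{secscheme}
We write $\check f=\F^{-1}f$. Constants $c,C$ may depend on $d$, on fixed exponents and on the given sets, but not on the scales $R,T$ or on running indices. Fix $\phi\in C_c^\infty(B_1)$ with $\phi\geq0$ and $\int\phi=1$. Fix also an even $\psi_0\in C_c^\infty(B_1)$ with $0\le\psi_0\le1$ and $\psi_0=1$ on $B_{1/2}$. For $k\geq1$ let $\psi_k(x)=\psi_0(2^{-k}x)-\psi_0(2^{1-k}x)$. This function is supported in $\{2^{k-2}\le|x|<2^k\}$, and $\sum_{k\geq0}\psi_k=1$. We will use the elementary bounds
\begin{equation}\label{weight}
w(x+y)\le w(x)w(y),\qquad w(x)\le C\br{x/R}\log^\gamma R\quad(R\geq2).
\end{equation}

Let $X$ be any of the spaces $\W_\gamma$, $\HH^p_s$. It is a Banach space on which $\F$ is an isometry, and $\|f\|_\infty\le\|f\|_X$.

\begin{lemma}\label{scheme}
Let $\Lambda=-\Lambda$ be discrete. Let $\A\subset C_c^\infty(\R^d)$ be a family of functions, called atoms, such that every function in $C_c^\infty(\R^d)$ is a multiple of an atom. Suppose that there is $C_0$ such that for each $g\in\A$ one can find $u\in X$ with
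\begin{equation}\label{step}
u=g\text{ on }\Lambda,\qquad\|u\|_X\le C_0,\qquad \hat u=\sum_kc_kg_k,\quad\text{where }g_k\in\A,\ \sum_k|c_k|\le\frac12,
\end{equation}
and the series converges pointwise. Then:
\begin{itemize}
\item for each $g\in\A$ there is $f\in X$ with $\|f\|_X\le2C_0$ such that $f=g$ and $\hat f=0$ on $\Lambda$;
\item for each $x_0\in\Lambda$ there is a nonzero, real and even $F=\hat F\in X$ vanishing on $\Lambda\setminus\{\pm x_0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{step}, the atoms are uniformly bounded on $\Lambda$. Say that a function has size at most $\eta$ if it agrees on $\Lambda$ with a series $\sum c_kg_k$ of atoms with $\sum|c_k|\le\eta$. By superposition, such a function agrees on $\Lambda$ with some $u\in X$ such that $\|u\|_X\le C_0\eta$ and $\hat u$ has size at most $\eta/2$. Starting from $g$, we obtain $u_0,u_1,\dots$ with $\|u_n\|_X\le2^{-n}C_0$ and
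$$u_0=g,\qquad u_{n+1}=\hat u_n\qquad\text{on }\Lambda .$$
Let $f=\sum_{n\geq0}(-1)^n\F^{-n}u_n$. Then
$$f=u_0+\sum_{m\geq1}\F^{-2m}(u_{2m}-\hat u_{2m-1}),\qquad \hat f=\sum_{m\geq0}\F^{-2m}(\hat u_{2m}-u_{2m+1}).$$
Since $\F^2$ is the reflection and $\Lambda=-\Lambda$, both sums over $m$ vanish on $\Lambda$. This proves the first assertion.

Applying it to a narrow bump at $x_0$, we get $f\in X$ with $f(x_0)=1$, $f=0$ on $\Lambda\setminus\{x_0\}$ and $\hat f=0$ on $\Lambda$. The function $f+\F f+\F^2f+\F^3f$ is even and Fourier invariant, and hence so is its real part $F$. It vanishes on $\Lambda\setminus\{\pm x_0\}$, and $F(x_0)\in\{1,2\}$.
\end{proof}

The next lemma will be used to split $\hat u$ into atoms.

\begin{lemma}\label{split}
Let $1\le p\le\infty$ and $T\geq1$. Let $u\in C_c^\infty(B_T)$ satisfy $\|\partial^\alpha u\|_p\le AT^{|\alpha|}$ for $|\alpha|\le d$. Put $v_k(\xi)=\psi_k(\xi/T)\hat u(\xi)$. Then $v_k\in C_c^\infty(B_{2^kT})$, $\hat u=\sum_{k\geq0}v_k$, and
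$$\|\br{x/T}^{2d+1}\hat v_k\|_p\le C2^{-kd}A .$$
\end{lemma}
\begin{proof}
Only the estimate needs a proof. The function $\psi_0(\xi)-\psi_0(2\xi)$ vanishes near the origin, so it can be written as $\sum_{|\alpha|=d}(2\pi i\xi)^\alpha\hat\phi_\alpha(\xi)$ with Schwartz functions $\phi_\alpha$. With $T_k=2^kT$ we get
$$\check v_0=u*\big(T^d\check\psi_0(T\,\cdot)\big),\qquad
\check v_k=T_k^{-d}\sum_{|\alpha|=d}(\partial^\alpha u)*\big(T_k^d\phi_\alpha(T_k\,\cdot)\big)\quad(k\geq1).$$
For $x\in B_T$ we have $\br{(x+y)/T}\le2\br{T_ky}$. The estimate follows from Young's inequality.
\end{proof}

\section{Interpolation problem for arbitrary discrete sets}\label{secarb}
We will take $u=Pg$ in \eqref{step}, where $P$ equals $1$ on a finite set and has a very small integral. The main point is that $\|\hat P\|_1$ can be bounded independently of the set. We use the classical plateau functions of \cite[\S2.6]{Ru}, together with the standard pigeonhole argument on the growth of sumsets.

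\begin{lemma}\label{plateau}
Let $E\subset\R^d$ have at most $n$ points, $n\geq1$, and let $T\geq2$ and $\gamma\geq0$. For each of the two choices
$$\mathrm{(I)}\quad\mu=2^{(d+2)n},\ K=1,\qquad\qquad\mathrm{(II)}\quad\mu=n,\ K=\sqrt n,$$
there is $P\in C_c^\infty(\R^d)$ with $0\le P\le1$, $P=1$ on $E$, and
$$\|\partial^\alpha P\|_1\le C\mu T^{|\alpha|-d}\quad(|\alpha|\le d+1),\qquad\|w\hat P\|_1\le CK\log^\gamma T .$$
Here $C$ depends only on $d$ and $\gamma$.
\end{lemma}
\begin{proof}
Let $U=B_{1/T}$ and $V=(E\cup\{0\})+U$. For a nonempty bounded open set $Y$, put
$$P_0=|Y|^{-1}\,\one_{V+Y}*\one_{-Y}.$$
Then $0\le P_0\le1$ and $P_0=1$ on $V$. By Fubini's theorem, the Cauchy--Schwarz inequality and Plancherel's theorem,
$$\|P_0\|_1=|V+Y|,\qquad\|\hat P_0\|_1\le\big(|V+Y|/|Y|\big)^{1/2}.$$
In case (II) take $Y=U$, so that $|V+Y|\le2^d(n+1)|U|$.

In case (I) let $V_k=V+\dots+V$, with $k$ summands. These sets increase with $k$. The set $V_{n+1}$ is a union of at most $\binom{2n+1}{n}\le4^n$ balls of radius $(n+1)/T$, so
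$$|V_{n+1}|\le4^n(n+1)^d|U|\le2^{(d+2)n}|U| .$$
Since $|V_1|\geq|U|$, there is $1\le k\le n$ with $|V_{k+1}|\le2^{d+2}|V_k|$. Take $Y=V_k$.

In both cases $\|P_0\|_1\le C\mu T^{-d}$ and $\|\hat P_0\|_1\le CK$. The function $P=P_0*\big(T^d\phi(T\,\cdot)\big)$ has the required properties, because $w(\xi)|\hat\phi(\xi/T)|\le C\log^\gamma T$ by \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmW}]
Enlarging the sets, we may assume that $\Lambda=M=-\Lambda$. We treat the spaces $X=\W$ and $X=\HH^\infty_d$ together. In both, $\|f\|_X=\|f\|_*+\|\hat f\|_*$, where
$$\|g\|_*=\|\hat g\|_1\qquad\text{and}\qquad\|g\|_*=\|\hat g\|_1+\|\br{x}^dg\|_\infty,$$
respectively. Let $\A=\{g\in C_c^\infty:\|g\|_*\le1\}$. If $v$ is a limit of $C_c^\infty$ functions in the norm $\|\cdot\|_*$, then a telescoping series gives a uniformly convergent expansion
\begin{equation}\label{telescope}
v=\sum_kc_kg_k,\qquad g_k\in\A,\qquad\sum_k|c_k|\le2\|v\|_* .
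\end{equation}
This applies to all Schwartz functions and, for the first norm, to all $v\in\W$.

We verify \eqref{step}. Fix $g\in\A$. Let $P_T$ be given by case (I) of Lemma~\ref{plateau} with $E=\Lambda\cap\supp g$ and $\gamma=0$, and put $u_T=P_Tg$. Then $u_T=g$ on $\Lambda$, and $\|u_T\|_*\le C_1$ with $C_1$ depending only on $d$. Let $C_g$ denote constants that depend on $g$ and $\Lambda$ but not on $T$. The Leibniz rule gives $\|\partial^\alpha u_T\|_1\le C_gT^{|\alpha|-d}$ for $|\alpha|\le d+1$. Hence $|\hat u_T(\xi)|\le C_gT^{-d}\br{\xi/T}^{-d-1}$, and so
$$\|u_T\|_1\le C_gT^{-d},\qquad\br{\xi}^d|\hat u_T(\xi)|\le C_g\min\left(\frac{\br{\xi}}{T},\frac{T}{\br{\xi}}\right).$$
Both bounds have bounded sums over $T=2,4,8,\dots$, uniformly in $\xi$. Therefore the average $u=m^{-1}\sum_{i=1}^mu_{2^i}$ satisfies
$$u=g\text{ on }\Lambda,\qquad\|u\|_*\le C_1,\qquad\|\hat u\|_*\le C_g/m .$$
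For large $m$ we have $\|\hat u\|_*\le1/4$. Then \eqref{telescope} with $v=\hat u$ gives \eqref{step}, with $C_0=C_1+1$.

Now let $X=\W$ and $g,h\in\W$. By Lemma~\ref{scheme} and \eqref{telescope}, there are $f_1,f_2\in\W$ with
$$f_1=g,\qquad f_2=h,\qquad\hat f_1=\hat f_2=0\qquad\text{on }\Lambda,$$
and with $\|f_1\|_\W\le4C_0\|g\|_\W$ and $\|f_2\|_\W\le4C_0\|h\|_\W$. The function $f=f_1+\check f_2$ proves the first part.

For the second part, choose $x_0\notin\Lambda$ and apply Lemma~\ref{scheme} to $X=\HH^\infty_d$ and the set $\Lambda\cup\{\pm x_0\}$. The resulting function belongs to $\HH^p_s$ whenever $s\le d(1-1/p)$, since
$$\|\br{x}^{d(1-1/p)}f\|_p\le\|\br{x}^df\|_\infty^{1-1/p}\|f\|_1^{1/p}.$$
This gives the last assertion.
\end{proof}

\noindent\textbf{Remark.} Hardy's theorem \cite{H,FS} states that $f=0$ if $f$ and $\hat f$ are both $O(e^{-a|x|^2})$ for some $a>\pi$. It implies that Theorem~\ref{thmW} fails under any weight $v\geq1$ tending to infinity. Indeed, if $\|vf\|_1+\|v\hat f\|_1\le1$, then $f$ and $\hat f$ have the modulus of continuity $\omega(\delta)=\sup_\xi\min(2,2\pi\delta|\xi|)/v(\xi)$, which tends to $0$ with $\delta$. Any discrete set with $\omega(\dist(x,\Lambda))\le e^{-4|x|^2}$ then gives a uniqueness pair $(\Lambda,\Lambda)$.

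\medskip
With a logarithmic weight we have to keep track of the size of $T$.

\begin{proof}[Proof of the first part of Theorem \ref{thmlog}]
As above, we may assume that $\Lambda=M=-\Lambda$ and add two new points $\pm x_0$. By Lemma~\ref{scheme}, it is enough to find atoms that satisfy \eqref{step} with $X=\W_\gamma$. We may assume that $\nu>0$. Let $\theta=\min(\gamma,1/2)$, so that $\nu_c=d/\theta$, and fix $b$ with $\theta\nu<b<d$. Call $g$ an $R$-atom if
$$g\in C_c^\infty(B_R),\qquad\|\br{\xi/R}^d\hat g\|_1\le R^{-b}.$$
Let $\A$ consist of all $R$-atoms with $R\geq2$.

Let $g$ be an $R$-atom and let $T\geq R$. Apply Lemma~\ref{plateau} to $E=\Lambda\cap B_R$ and $n=1+n_\Lambda(R)$, using case (I) if $\gamma<1/2$ and case (II) otherwise. Then $u=Pg$ equals $g$ on $\Lambda$. For $|\alpha|\le d$ we have $\|\partial^\alpha g\|_\infty\le CR^{|\alpha|-b}$, and hence
\begin{equation}\label{derlog}
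\|\partial^\alpha u\|_1\le C\mu T^{|\alpha|-d}R^{-b}.
\end{equation}
By Lemma~\ref{split}, $\hat u=\sum_kc_kg_k$, where $g_k$ is a $2^kT$-atom and $c_k=C\mu(2^kT)^{b-d}$. Thus $\sum_kc_k\le C_2\mu T^{b-d}$ for some constant $C_2$. This is at most $1/2$ for
$$T=\max\big(R,(2C_2\mu)^{1/(d-b)}\big).$$

It remains to bound the norm of $u$. By \eqref{derlog} and the choice of $T$, we have $\|wu\|_1\le CR^{-b}\log^\gamma R\le C$. By \eqref{weight},
$$\|w\hat u\|_1\le\|w\hat P\|_1\|w\hat g\|_1\le CK(\log T\log R)^\gamma R^{-b}.$$
In case (I), $K=1$ and $\log T\le C(n+\log R)$. In case (II), $K=\sqrt n$ and $\log T\le C\log R$. Since $n\le CR^\nu$, in both cases $\|w\hat u\|_1\le CR^{\theta\nu-b}\log^{2\gamma}R\le C$.
\end{proof}

\section{Interpolation problem for nested lattices}\label{seclat}
The same extremal problem governs both halves of Theorem~\ref{thmgap}.

\begin{lemma}\label{extremal}
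If $0\le r<\sigma<1/2$, then
$$\kappa_c-1=\max_{\sigma<y<1/2}\Phi(y),\qquad\text{where}\quad\Phi(y)=\frac{(y-\sigma)(1-2y)}{y(y-r)} .$$
\end{lemma}
\begin{proof}
The variable $z=(y-\sigma)/(1-2y)$ runs through $(0,\infty)$, and
$$\frac{(1-2\sigma)^2}{\Phi(y)}=\frac{\sigma(\sigma-r)}{z}+(1-2r)z+\sigma(1-2r)+(\sigma-r).$$
The minimum of the right-hand side is $\big(\sqrt{\sigma(1-2r)}+\sqrt{\sigma-r}\big)^2$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thmgap}]
Here $r<\sigma<1/2$, so $p<2$ and $\kappa_c>1$. We may assume that $1\le\kappa<\kappa_c$. Let
$$\Lambda=\{0\}\cup\bigcup_{j\geq0}\{x\in2^{-j}\Z^d:\ |x|^\kappa\geq2^j\}.$$
This set is discrete and symmetric. If $2^j\le|x|^\kappa<2^{j+1}$, then rounding the coordinates of $x$ away from zero to multiples of $2^{-j}$ gives a point of $\Lambda$. Hence $\Lambda\setminus\{0\}$ is $\kappa$-dense. By Lemma~\ref{scheme} with $x_0=0$, it is enough to verify \eqref{step} for $X=\HH^p_s$ and suitable atoms.

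\emph{Choice of the atoms.} By Lemma~\ref{extremal}, there is $y\in(\sigma,1/2)$ with $\kappa-1<\Phi(y)$. Put
$$\rho=1+\frac{1-2y}{y-r},\qquad\ell=\rho-\kappa .$$
Then $\Phi(y)=(\rho-1)(1-\sigma/y)$, so $\ell>(\rho-1)\sigma/y>0$. Also $y(\rho+1)=1+r(\rho-1)$. It follows that $\sigma(\rho^2-1)<\ell(1+r(\rho-1))$. This is exactly the condition for the existence of a number $\tau$ with
\begin{equation}\label{tau}
\tau+\ell r>\rho\sigma,\qquad\sigma+\ell(1-r)>\rho\tau .
\end{equation}
Note that $\tau<1$, because $\sigma+\ell<\rho$. Let $\epsilon>0$ be $d$ times the smaller of the two differences in \eqref{tau}. Call $g\in C_c^\infty(B_R)$ an $R$-atom if
$$\|\partial^\alpha g\|_p\le R^{|\alpha|-d\sigma}\quad(|\alpha|\le2d),\qquad\|\br{\xi/R}^{2d+1}\hat g\|_p\le R^{-d\tau}.$$
Let $\A$ consist of all $R$-atoms with $R\geq R_0$, where $R_0\geq 2$ will be chosen at the end.

Given an $R$-atom $g$, let $N$ be the largest power of $2$ with $N\le R^\kappa$. Put $T=R^\rho$ and $K=T/N$. Then
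$$N\geq R/2,\qquad K\geq R^\ell,\qquad\Lambda\cap B_R\subset N^{-1}\Z^d .$$
Define
$$P(x)=\sum_{z\in N^{-1}\Z^d}\psi_0(2T(x-z)),\qquad u=Pg .$$
The term with index $z$ is supported in the cube $Q_z$ with center $z$ and side $1/N$. Thus $0\le P\le1$ and $u=g$ on $\Lambda$.

\emph{Estimates for $u$.} The Sobolev inequality on a cube gives
$$\sup_{Q_z}|G|^p\le CN^d\sum_{|\beta|\le d}N^{-p|\beta|}\int_{Q_z}|\partial^\beta G|^p .$$
Since $N\geq R/2$, it follows that $\sum_z\sup_{Q_z}|\partial^\alpha g|^p\le CN^dR^{p(|\alpha|-d\sigma)}$ for $|\alpha|\le d$. Each term of $P$ has support of measure at most $T^{-d}$. By the Leibniz rule and \eqref{tau},
\begin{equation}\label{phys}
\|\partial^\alpha u\|_p\le CT^{|\alpha|}K^{-d(1-r)}R^{-d\sigma}\le CR^{-\epsilon}T^{|\alpha|-d\tau}\qquad(|\alpha|\le d).
\end{equation}

\emph{Estimates for $\hat u$.} Expanding $P$ in a Fourier series, we get
$$\hat u(\xi)=\sum_{m\in\Z^d}a_m\,\hat g(\xi-Nm),\qquad a_m=(2K)^{-d}\,\hat\psi_0\Big(\frac m{2K}\Big).$$
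Let $a_m'=\br{m/K}^d|a_m|$ and $G(\xi)=\br{\xi/R}^d|\hat g(\xi)|$. Then $\|a'\|_{\ell^p}\le CK^{-dr}$. Since $\br{\xi/T}\le\br{m/K}\br{(\xi-Nm)/R}$,
$$\br{\xi/T}^d|\hat u(\xi)|\le\sum_ma_m'G(\xi-Nm).$$
For $n\in\Z^d$ let $G_n$ be the restriction of $G$ to $Nn+[0,N)^d$. We have $\|G_n\|_p\le C\br{n}^{-d-1}R^{-d\tau}$, again because $N\geq R/2$. The translates of $G_n$ by $N\Z^d$ live on disjoint cubes. Hence, by \eqref{tau},
$$\|\br{\xi/T}^d\hat u\|_p\le\|a'\|_{\ell^p}\sum_n\|G_n\|_p\le CK^{-dr}R^{-d\tau}\le CR^{-\epsilon}T^{-d\sigma}.$$
As $u$ is supported in $B_T$, we have $\hat u=\hat u*\big((2T)^d\hat\psi_0(2T\,\cdot)\big)$. Differentiating the kernel gives
\begin{equation}\label{freq}
\|\br{\xi/T}^d\partial^\alpha\hat u\|_p\le CR^{-\epsilon}T^{|\alpha|-d\sigma}\qquad(|\alpha|\le2d).
\end{equation}

\emph{Conclusion.} Since $s=d\sigma<d$, we have
$$\|\br{x}^su\|_p\le CR^s\|g\|_p\le C,\qquad\|\br{\xi}^s\hat u\|_p\le T^s\|\br{\xi/T}^d\hat u\|_p\le C,$$
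and so $\|u\|_X\le C$. Let $v_k$ be as in Lemma~\ref{split}. By \eqref{freq}, and by that lemma together with \eqref{phys},
$$\|\partial^\alpha v_k\|_p\le CR^{-\epsilon}2^{-kd}T^{|\alpha|-d\sigma}\quad(|\alpha|\le2d),\qquad\|\br{x/T}^{2d+1}\hat v_k\|_p\le CR^{-\epsilon}2^{-kd}T^{-d\tau}.$$
Therefore $v_k=c_kg_k$, where $g_k$ is a $2^kT$-atom and $c_k=CR^{-\epsilon}2^{-kd(1-\max(\sigma,\tau))}$. The constants do not depend on $R_0$, so $\sum_kc_k\le1/2$ when $R_0$ is large enough.
\end{proof}

\section{Uniqueness problem for sets with small gaps}\label{secgap}
We start with a bound for functions with many zeros. Estimates of this type are well known; see for example \cite{NWW}. We include a proof because we need the dependence on the order of smoothness. As usual, $1/q+1/q'=1$.

\begin{lemma}\label{zeros}
Let $2\le q\le\infty$ and $t>d/q$. If $F\in\W$ has a zero in every closed cube of a grid of side $h$, then
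$$\|F\|_q\le\frac{C^{t+1}h^t}{1-2^{d/q-t}}\,\||\xi|^t\hat F\|_{q'},$$
where $C$ depends only on $d$ and $q$.
\end{lemma}
\begin{proof}
Let $G\in L^q$ have spectrum in $\{|\xi|\le\Omega\}$. We have the Plancherel--P\'olya inequality
\begin{equation}\label{PP}
\Big\|\sum_Q\one_Q\sup_Q|G|\Big\|_q\le C\br{h\Omega}^{d/q}\|G\|_q ,
\end{equation}
where $Q$ runs over the cubes of the grid. Indeed, this is trivial for $q=\infty$. For $q<\infty$, writing $G$ as its convolution with a dilated Schwartz function gives
$$|G(x)|^q\le C\Omega^d\int|G(y)|^q\br{\Omega(x-y)}^{-d-1}dy,$$
and $(h\Omega)^d\sum_Q\sup_{x\in Q}\br{\Omega(x-y)}^{-d-1}\le C\br{h\Omega}^d$.

Choose a zero $z_Q$ of $F$ in each cube and put $\Pi G=\sum_QG(z_Q)\one_Q$. If $h\Omega\le1$, then \eqref{PP} for $\nabla G$ and Bernstein's inequality give $\|G-\Pi G\|_q\le Ch\Omega\|G\|_q$. Fix $\Omega=c/h$ with $c\le1$ so small that this implies $\|G\|_q\le2\|\Pi G\|_q$.

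Write $F=\sum_{k\geq0}F_k$, where $\hat F_0$ is the restriction of $\hat F$ to $B_\Omega$, and $\hat F_k$ is its restriction to $B_{2^k\Omega}\setminus B_{2^{k-1}\Omega}$ for $k\geq1$. The series converges uniformly. By the Hausdorff--Young inequality, $F_0\in L^q$ and
$$\|F_k\|_q\le(2^{k-1}\Omega)^{-t}\||\xi|^t\hat F\|_{q'}\qquad(k\geq1).$$
Since $\Pi F=0$, \eqref{PP} yields
$$\|F_0\|_q\le2\|\Pi F_0\|_q\le2\sum_{k\geq1}\|\Pi F_k\|_q\le C\sum_{k\geq1}2^{kd/q}\|F_k\|_q .$$
The lemma follows by summing the geometric series.
\end{proof}

Suppose now that $f\in\W$ vanishes on a $\kappa$-dense set. Let $\chi\in C_c^\infty$ equal $1$ on $\{1\le|x|\le2\}$ and $0$ on $B_{1/2}$. For $R\geq1$, the function $F=\chi(\cdot/R)f$ has a zero in every cube of side $CR^{-\kappa}$. Lemma~\ref{zeros} and Young's inequality give
\begin{equation}\label{local}
\|f\|_{L^q(R\le|x|\le2R)}\le\frac{C^{t+1}R^{-\kappa t}}{1-2^{d/q-t}}\Big(\|\hat\chi\|_1\||\xi|^t\hat f\|_{q'}+R^{-t}\||\xi|^t\hat\chi\|_1\|\hat f\|_{q'}\Big),
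\end{equation}
with $C$ independent of $t$ and $\chi$. Summing over dyadic $R$, we see that for $2\le q\le\infty$ and $t>d/q$,
\begin{equation}\label{gain}
\br{\xi}^t\hat f\in L^{q'}\quad\Longrightarrow\quad\br{x}^{t'}f\in L^q\ \text{ for all }t'<\kappa t .
\end{equation}
If $\hat f$ also vanishes on a $\kappa$-dense set, then both statements hold with $f$ and $\hat f$ interchanged.

\begin{lemma}\label{hilbert}
If $\kappa>1$ and $s>d/2$, then any two $\kappa$-dense sets form a uniqueness pair for $\HH^2_s$.
\end{lemma}
\begin{proof}
Let $f\in\HH^2_s$ and $\hat f$ vanish on the two sets, and assume that $\|f\|_2\le1$. By repeated use of \eqref{gain} with $q=2$, all the moments $m_t=\||x|^tf\|_2$ and $\widetilde m_t=\||\xi|^t\hat f\|_2$ are finite.

Fix $\chi_0\in C_c^\infty$ equal to $1$ on $\{7/8\le|x|\le17/8\}$ and to $0$ on $B_{5/8}$. For an integer $t\geq d$, let $\chi$ be the convolution of $\chi_0$ with $t$ copies of $(8t)^d\phi(8t\,\cdot)$. This function is admissible in \eqref{local}, and $|\hat\chi(\xi)|\le|\hat\chi_0(\xi)|\min(1,Ct/|\xi|)^t$. Hence $\|\hat\chi\|_1\le C$ and $\||\xi|^t\hat\chi\|_1\le(Ct)^t$.

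Let $R_j=2^jt^{1/(1+\kappa)}$, so that $tR_0^{-\kappa}=R_0$. By \eqref{local}, for large $t$,
$$m_t\le R_0^t+\sum_{j\geq0}\Big((CR_j^{1-\kappa})^t\,\widetilde m_t+(CtR_j^{-\kappa})^t\Big)\le(CR_0)^t+\frac12\widetilde m_t .$$
Adding the same inequality for $\hat f$, we obtain $m_t+\widetilde m_t\le C^tt^{t/(1+\kappa)}$. Since $\kappa>1$, for every $a>0$
$$\int|f(x)|^2e^{a|x|^2}dx=\sum_{t\geq0}\frac{a^tm_t^2}{t!}<\infty .$$
The function $f$ is bounded and Lipschitz, so $|f(x)|^{d+2}\le C_f\int_{|y-x|\le1}|f(y)|^2dy$. Thus $f(x)=O(e^{-a|x|^2})$ for every $a$, and the same is true for $\hat f$. By Hardy's theorem, $f=0$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thmgap}]
Let $f\in\HH^p_s$ and $\hat f$ vanish on $\kappa$-dense sets, where $\kappa>\kappa_c\geq1$. For $0\le\theta\le1$ define
$$S(\theta)=\sup\{a\geq0:\ \br{x}^{da}f\in L^{1/\theta}\text{ and }\br{\xi}^{da}\hat f\in L^{1/\theta}\}\in[0,\infty].$$
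This is well defined, since $f,\hat f\in L^1\cap L^\infty$. By H\"older's inequality, $S$ is concave. We know that $S(1-r)\geq\sigma>r$. By \eqref{gain} with $q=1/y$,
\begin{equation}\label{reflect}
0\le y\le\tfrac12\ \text{ and }\ S(1-y)>y\quad\Longrightarrow\quad S(y)\geq\kappa S(1-y).
\end{equation}
In view of Lemma~\ref{hilbert}, it suffices to show that $S(1/2)>1/2$. If $p\geq2$, then H\"older's inequality gives $S(1/2)\geq\sigma-(1/2-1/p)>1/2$.

Let $p<2$, so that $r<1/2$, and suppose that $S(1/2)\le1/2$. Being concave and nonnegative, $S$ is then finite on $[0,1]$ and continuous on $(0,1)$. The concave function $y\mapsto S(1-y)-y$ is positive at $r$, and hence just to the right of $r$. It is nonpositive at $1/2$. Let $y$ be its first zero in $(r,1/2]$. Passing to the limit from the left in \eqref{reflect}, we get
$$S(1-y)=y,\qquad S(y)\geq\kappa y .$$
As $\kappa>1$, this forces $y<1/2$. Concavity at the three points $y<1-y<1-r$ now gives
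$$\frac{y-\kappa y}{1-2y}\geq\frac{S(1-y)-S(y)}{1-2y}\geq\frac{S(1-r)-S(1-y)}{y-r}\geq\frac{\sigma-y}{y-r}.$$
The left-hand side is negative, so $\sigma<y<1/2$. The inequality then says that $\kappa-1\le\Phi(y)$. By Lemma~\ref{extremal} we get $\kappa\le\kappa_c$, a contradiction.
\end{proof}

\section{Uniqueness problem for random sets}\label{secrand}
It remains to prove the second part of Theorem~\ref{thmlog}. Let $\nu>\nu_c$. Since $\W_\gamma\subset\W_{1/2}$ for $\gamma>1/2$, we may assume that $\gamma\le1/2$. Then $\gamma\nu>d$ and $\nu>2d$. Fix numbers $\epsilon,\kappa$ and an integer $L$ with
$$0<\epsilon<\gamma\nu-d,\qquad1<\kappa<\nu/d-1,\qquad L\geq\nu+1,\qquad L\epsilon>\nu .$$
For $j\geq1$ we write
$$R=2^j,\qquad n=\lceil R^\nu\rceil,\qquad A_j=\{R/4\le|x|<R\}.$$
Let $\Lambda_j$ consist of $n$ independent points, uniformly distributed in $A_j$, and let $\Lambda=\bigcup_j\Lambda_j$. This set is discrete, and its counting function has the required growth.

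We use Hoeffding's inequality in the following form: the mean of $m$ independent complex random variables of modulus at most $1$ differs from its expectation by more than $\delta$ with probability at most $4e^{-m\delta^2/4}$. The next lemma is an instance of Maurey's empirical method \cite{P}, which was applied to random Fourier sampling in \cite{RuV}.

\begin{lemma}\label{net}
Let $R^{-L}\le\eta\le1$. There is a family $\mathcal G(R,\eta)$ of at most $\exp(C\eta^{-2}\log^2R)$ continuous functions with the following property. If $\|\hat F\|_1\le1$ and $\supp\hat F\subset B_{R^L}$, then $|F-G|\le\eta$ on $B_R$ for some $G\in\mathcal G(R,\eta)$.
\end{lemma}
\begin{proof}
By Fourier inversion, $F(x)$ is the expectation of $ze^{2\pi i\xi\cdot x}$ for a random pair $(z,\xi)$ with $|z|\le1$ and $|\xi|\le R^L$. Let $G_0$ be the mean of $m$ independent copies of this random function. Choose a set of $R^{O(1)}$ points that comes within $\eta/(16\pi R^L)$ of every point of $B_R$. If $m=\lceil C\eta^{-2}\log R\rceil$ with $C$ large, then with positive probability $|F-G_0|\le\eta/4$ on this set. Both functions have Lipschitz constant at most $2\pi R^L$, so in that case $|F-G_0|\le\eta/2$ on $B_R$.

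Round each $z$ to within $\eta/4$ and each $\xi$ to within $\eta/(8\pi R)$, using fixed grids of $R^{O(1)}$ points. This changes $G_0$ by at most $\eta/2$ on $B_R$. There are $R^{O(m)}$ possible results, and we let them form $\mathcal G(R,\eta)$.
\end{proof}

Define the discrepancy
$$D_j(\xi)=\frac1n\sum_{\lambda\in\Lambda_j}e^{2\pi i\xi\cdot\lambda}-\frac1{|A_j|}\int_{A_j}e^{2\pi i\xi\cdot x}dx .$$

\begin{lemma}\label{random}
Almost surely, the following hold for all large $j$.
\begin{itemize}
\item[(a)] Every point of $A_j$ lies within $R^{-\kappa}$ of $\Lambda_j$.
\item[(b)] $|D_j(\xi)|\le Cn^{-\gamma}\log^\gamma(R+|\xi|)$ for all $\xi\in\R^d$.
\item[(c)] If $\eta\in[1/n,1]$ is a power of $2$, $G\in\mathcal G(R,\eta)$, and $|G|\le2\eta$ on $\Lambda_j$, then
$$|\{x\in A_j:|G(x)|>2\eta\}|\le C\eta^{-2}R^{d-\nu}\log^2R .$$
\end{itemize}
\end{lemma}
\begin{proof}
By the Borel--Cantelli lemma, it is enough to show that each statement fails with probability $O(1/R)$.

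(a) Cover $A_j$ by $O(R^{d(1+\kappa)})$ balls of radius $R^{-\kappa}/2$ with centers in $A_j$. Each of them misses $\Lambda_j$ with probability at most $\exp(-cR^{\nu-d(1+\kappa)})$, and $\nu>d(1+\kappa)$.

(b) For fixed $\xi$ and $a>0$, the inequality $|D_j(\xi)|\le a\,(\log(R+|\xi|)/n)^{1/2}$ fails with probability at most $4(R+|\xi|)^{-a^2/4}$. If $a$ is a large constant, then the sum of these probabilities over $\xi\in(nR)^{-1}\Z^d$ is $O(1/R)$. Since $D_j$ has Lipschitz constant at most $4\pi R$, the inequality extends from this lattice to all $\xi$ with a larger constant. Finally, $|D_j|\le2$, and $\min(1,y^{1/2})\le y^\gamma$ for $y\geq0$.

(c) A fixed subset of $A_j$ of measure at least $\beta|A_j|$ misses $\Lambda_j$ with probability at most $e^{-\beta n}$. Apply this to the sets $\{x\in A_j:|G(x)|>2\eta\}$ with $\beta=a\eta^{-2}n^{-1}\log^2R$. There are $O(\log R)$ values of $\eta$. By Lemma~\ref{net}, the total probability of failure is $O(1/R)$ if $a$ is a large constant.
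\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thmlog}]
Fix $\Lambda$ for which the conclusions of Lemma~\ref{random} hold. By (a), it is $\kappa$-dense. Let $\|f\|_{\W_\gamma}\le1$, and suppose that $f$ and $\hat f$ vanish on $\Lambda$.

We first use the zeros of $\hat f$ to improve the logarithmic smoothness of $f$ to power smoothness. Let $F_j=\psi_j\hat f$. This function is supported in $A_j$ and vanishes on $\Lambda_j$. By \eqref{weight}, $\|w\hat F_j\|_1\le\|w\hat\psi_j\|_1\|wf\|_1\le C$. For every $x\in\R^d$, Fourier inversion gives
$$0=\frac1n\sum_{\lambda\in\Lambda_j}F_j(\lambda)e^{2\pi ix\cdot\lambda}=\frac{\check F_j(x)}{|A_j|}+\int\hat F_j(\xi)D_j(x+\xi)\,d\xi .$$
By (b), $|D_j(x+\xi)|\le Cn^{-\gamma}w(x)w(\xi)\log^\gamma R$ for large $j$. Hence
$$|\check F_j(x)|\le CR^{d-\gamma\nu}w(x)\log^\gamma R\le C2^{-j\epsilon}w(x).$$
Let $f_J=\F^{-1}\big(\psi_0(2^{-J}\cdot)\hat f\,\big)$. Summing over $j>J$, we find that $|f-f_J|\le C2^{-J\epsilon}w$ for large $J$. Since $L\epsilon>\nu$, for all large $j$ we have
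\begin{equation}\label{trunc}
|f-f_{Lj}|\le1/n\qquad\text{on }B_R .
\end{equation}

Next we use the zeros of $f$. Let $\eta\in[1/n,1]$ be a power of $2$. By \eqref{trunc} and Lemma~\ref{net} applied to $f_{Lj}$, there is $G\in\mathcal G(R,\eta)$ with $|f-G|\le2\eta$ on $B_R$. In particular $|G|\le2\eta$ on $\Lambda_j$, and (c) gives
$$|\{x\in A_j:|f(x)|>4\eta\}|\le C\eta^{-2}R^{d-\nu}\log^2R .$$
Recall that $|f|\le1$. Splitting $A_j$ into the sets where $4\eta<|f|\le8\eta$ and a remainder where $|f|\le8/n$, we obtain
$$\int_{A_j}|f|^2\le CR^{d-\nu}\log^3R .$$
Thus $\br{x}^sf\in L^2$ for every $s<(\nu-d)/2$. The same argument applies to the complex conjugate of $\hat f$, whose Fourier transform is $\overline f$. Since $\nu>2d$, it follows that $f\in\HH^2_s$ for some $s>d/2$. By Lemma~\ref{hilbert}, $f=0$.
\end{proof}

\end{document}
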